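\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bJ}{\mathbf J}
\newcommand{\wt}{\widetilde}
\newcommand{\ls}{\lesssim}
\newcommand{\far}{\mathrm{far}}

\title{\bf THE SHARP EXPONENT IN THE ALMOST SURE INVARIANCE PRINCIPLE FOR RENORMALIZED INTERSECTION LOCAL TIMES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} Let $X_n$ be a strongly aperiodic random walk in $\Z^2$, not necessarily symmetric, with mean zero, identity covariance and $2+\delta$ moments. We couple $X$ with a Brownian motion so that, for every $k\ge2$, their rescaled renormalized intersection local times of order $k$ differ by
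\[
O\big(n^{-\eta}(\log n)^c\big)\quad\text{a.s.},\qquad \eta=\min\Big\{\frac{\delta}{2+\delta},\frac12\Big\},
\]
locally uniformly in the space variable. For this uniform statement the exponent $\eta$ is best possible among all couplings.

\medskip
\noindent Subject classifications: Primary 60F17; Secondary 60J55, 60F15

\smallskip
\noindent Key words: intersection local time, strong approximation, dyadic coupling, optimal rate

\section{Introduction}

Let $\{W_t;\,t\ge0\}$ be a planar Brownian motion. Its intersection local time of order $k\ge2$ is the function $\gamma_k(t,x)$, continuous on the set of $x=(x_2,\dots,x_k)\in(\R^2)^{k-1}$ with no zero entry, such that
\begin{equation}\label{occ}
\int F(x)\gamma_k(t,x)\,dx=\int_{0\le t_1\le\dots\le t_k\le t}F(W_{t_2}-W_{t_1},\dots,W_{t_k}-W_{t_{k-1}})\,dt_1\cdots dt_k
\end{equation}
for bounded Borel $F$. Put $\gamma_1(t)=t$, and write $x_{A^c}$ for what remains of $x$ when the entries indexed by $A$ are removed. The renormalized intersection local time is
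\[
\wt\gamma_k(t,x)=\sum_{A\subset\{2,\dots,k\}}(-1)^{|A|}\Big(\prod_{i\in A}\tfrac1\pi\log(1/|x_i|)\Big)\gamma_{k-|A|}(t,x_{A^c}).
\]
Bass and Khoshnevisan \cite{BK} showed that it extends continuously to all $x$, and that there is $a=a(k)>0$ such that
\begin{equation}\label{holder}
\E|\wt\gamma_k(1,x)-\wt\gamma_k(1,x')|\le c|x-x'|^a
\end{equation}
for $x,x'$ in any fixed bounded set. See also \cite{R96}, and Section 10 and the Appendix of \cite{BR} for a correction to the proof in \cite{BK}.

The renormalization goes back to Varadhan \cite{V} for $k=2$. The variables $\wt\gamma_k(1,0)$ appear as coefficients in the expansions of the area of the Wiener sausage \cite{LG90} and of the range of a planar walk \cite{BRr}.

Throughout, $X_n=\xi_1+\dots+\xi_n$ is a strongly aperiodic random walk in $\Z^2$ whose steps have mean zero, identity covariance and $\E|\xi_1|^{2+\delta}<\infty$ for some $\delta>0$. Let $p_s(x)=\P(X_s=x)$, $e_1=(1,0)$, and
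\[
G(x)=\sum_{s=1}^\infty[p_s(x)-p_s(e_1)],\qquad G_n(x)=G(x)-G([\sqrt n]e_1).
\]
Put $B_1(n)=n$. For $x\in(\Z^2)^{k-1}$ let $B_k(n,x)$ be the number of sequences $0\le t_1<\dots<t_k\le n$ of integers with $X_{t_i}-X_{t_{i-1}}=x_i$ for $2\le i\le k$. Following \cite{BR}, set
\[
\wt B_k(n,x)=\sum_{A\subset\{2,\dots,k\}}(-1)^{|A|}\Big(\prod_{i\in A}G_n(x_i)\Big)B_{k-|A|}(n,x_{A^c}),\qquad
\wt\beta_k(n,x)=\frac1n\wt B_k(n,x\sqrt n).
\]
Let $\wt\gamma_k(1,x,n)$ be $\wt\gamma_k(1,x)$ computed for the Brownian motion $W_{nt}/\sqrt n$.

For symmetric walks, Bass and Rosen \cite{BR} proved that under a suitable coupling $\wt\beta_k(n,0)-\wt\gamma_k(1,0,n)$ decays almost surely like some power of $n$. They start from any coupling in which the rescaled paths are within $n^{-\zeta}$ of each other. The exponent their proof yields is at most $\zeta/24$ for $k=2$ and at most $8^{-k}\zeta/(8k)$ for larger $k$. We obtain an explicit exponent, the same for all $k$, and we obtain it for the larger quantity
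\[
\Delta_k(n,M)=\max\big\{|\wt\beta_k(n,x)-\wt\gamma_k(1,x,n)|:\ x\in(\Z^2/\sqrt n)^{k-1},\ |x|\le M\big\}.
\]

\begin{theorem}\label{main}
Let $\eta=\min\{\delta/(2+\delta),1/2\}$. The walk $X$ and a planar Brownian motion $W$ can be defined on one probability space in such a way that for every $k\ge2$ and $M<\infty$ there is a constant $c$ with
\[
\Delta_k(n,M)=O\big(n^{-\eta}(\log n)^c\big),\qquad\text{a.s.}
\]
In particular $|\wt\beta_k(n,0)-\wt\gamma_k(1,0,n)|=O(n^{-\eta}(\log n)^c)$ a.s.
\end{theorem}

\begin{theorem}\label{lower}
Let $W$ be any planar Brownian motion on the same probability space as $X$, and let $p^*=\sup\{p:\E|\xi_1|^p<\infty\}$.

(a) For some $M$, $\sqrt n\,\Delta_2(n,M)$ does not tend to $0$ in probability.

(b) If $p^*<4$ and $\theta>1-2/p^*$, then $\limsup_n n^\theta\Delta_2(n,1)=\infty$ with positive probability.
\end{theorem}

Thus, for each individual walk, the supremum of the exponents $\theta$ for which some coupling gives $\Delta_k(n,M)=O(n^{-\theta})$ a.s.\ for all $k$ and $M$ is exactly $\min\{1-2/p^*,1/2\}$. Four moments already give the exponent $1/2$. Theorem \ref{lower} uses the maximum over $x$. We do not know whether a coupling designed for the single point $x=0$ can do better, and we have not tried to find the right power of the logarithm.

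For convergence in law see \cite{LG86}, \cite{D}, \cite{R90}. For other strong approximations when $k=2$ see \cite{C}, \cite{S}.

Here is the idea of the proof. When $\delta\le2$, the best exponent for the distance between the rescaled paths under $2+\delta$ moments is only $\eta/2$, because of single large jumps. So a Lipschitz-type bound in terms of that distance would not suffice. We use instead a dyadic coupling of the kind invented by Koml\'os, Major and Tusn\'ady \cite{KMT} (see \cite{E} for higher dimensions and \cite{LT}, \cite{DW} for bridges), and reveal the midpoints of dyadic intervals one at a time. At each stage, each of the two paths is conditionally a string of independent bridges. The difference of the two intersection local times is then the final value of a martingale. The increment belonging to an interval of length $m$ is a difference of explicit first moments for bridges. Each first moment is of order $m$, but the two cancel to order $m^{1-\eta}$, except near rare bad intervals. Summing the squares of the increments gives the theorem.

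Section 2 collects the local limit estimates, Section 3 proves a maximal inequality, and Section 4 builds the coupling. Section 5 derives Theorem \ref{main} from three lemmas. These are proved in Section 7, after a single bridge has been studied in Section 6. Theorem \ref{lower} is proved in Section 8. Constants denoted by $c$ are positive and finite and need not be the same at each occurrence.

\section{Estimates for random walks}

We use the notation
\[
r=1+\tfrac12\min\{\delta,2\},\qquad \alpha=\min\{r-1,\tfrac12\},\qquad \rho(s,x)=\sqrt s+|x|,\qquad q_s(x)=\frac{e^{-|x|^2/2s}}{2\pi s}.
\]
Then $1<r\le2$, $\E|\xi_1|^{2r}<\infty$ and $\eta=1-1/r\le\alpha$. The Fuk--Nagaev inequality \cite{FN}, together with Etemadi's maximal inequality, gives
\begin{equation}\label{FN}
\P\big(\max_{j\le s}|X_j|\ge t\big)\le cst^{-2r}+ce^{-t^2/(cs)}.
\end{equation}

\begin{proposition}\label{llt}
There is an odd polynomial $H$ of degree at most $3$ such that $\hat q_s(x)=q_s(x)(1+s^{-1/2}H(x/\sqrt s))$ satisfies
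\[
|p_s(x)-\hat q_s(x)|\le c\min\{s^{-r},\ \rho^{-2r}\log^2(2\rho)\},\qquad \rho=\rho(s,x),\quad s\ge1,\ x\in\Z^2.
\]
\end{proposition}

\begin{proof}
Let $\varphi$ be the characteristic function of $\xi_1$. Put $C(\lambda)=-\frac i6\E(\lambda\cdot\xi_1)^3$ if $2r\ge3$ and $C=0$ otherwise. Near the origin $\log\varphi(\lambda)=-|\lambda|^2/2+C(\lambda)+O(|\lambda|^{2r})$, and so
\[
\big|\varphi(\lambda)^s-e^{-s|\lambda|^2/2}(1+sC(\lambda))\big|\le c(s|\lambda|^{2r}+s^2|\lambda|^6)e^{-s|\lambda|^2/4}.
\]
On the rest of $[-\pi,\pi]^2$, $|\varphi|$ is bounded away from $1$. Let $\hat q_s$ be the inverse Fourier transform of $e^{-s|\lambda|^2/2}(1+sC(\lambda))$. Inversion gives the bound $cs^{-r}$, and in particular $p_s\le c/s$.

For $s\ge2$, cut the walk into two pieces of at least $s/3$ steps each. If $X_s=x$, one piece has displacement at least $|x|/2$. Using \eqref{FN} for that piece and the bound $c/s$ for the other,
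\[
p_s(x)\le c|x|^{-2r}+ce^{-|x|^2/(cs)}.
\]
For $s=1$ this is Markov's inequality. The same bound holds for $|\hat q_s(x)|$. This proves the second estimate when $s\le\rho^2/(c_1\log 2\rho)$ with $c_1$ large. For larger $s$ it follows from the first.
\end{proof}

\begin{lemma}\label{green}
Let $x\in\Z^2$, $y\ne0$ and $|x-y|\le3/4$. There is a number $\kappa(x,y)$ such that, whenever $u\ge0$ and $\rho=\rho(u,x)\ge1$,
\[
\Big|\sum_{1\le s\le u}p_s(x)-\int_0^uq_t(y)\,dt-\kappa(x,y)\Big|\le c\rho^{-2\alpha}\log^2(2\rho).
\]
Moreover $|\kappa(x,y)|\le c|x|^{-2\alpha}\log^2(2|x|)$ if $x\ne0$, and $|\kappa(0,y)|\le c\log(2/|y|)$.
\end{lemma}

\begin{proof}
Suppose $s\ge2$ or $x\ne0$, and let $s-1<t\le s$. Both $|\hat q_s(x)-q_s(x)|$ and $|q_s(x)-q_t(y)|$ are at most $c\rho(s,x)^{-3}$. By Proposition \ref{llt},
\[
|p_s(x)-q_t(y)|\le c\rho(s,x)^{-2-2\alpha}\log^2(2\rho(s,x)).
\]
Integrate in $t$ and sum over $s>u$. An incomplete unit interval contributes $O(\rho^{-2})$. For the last two bounds take $u=0$ and $u=1$.
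\end{proof}

Let $g_n(y)=\frac1\pi\log(\sqrt n/|y|)$. We have $\int_0^\infty[q_t(y)-q_t(y')]\,dt=\frac1\pi\log(|y'|/|y|)$. Applying the lemma to $(x,y)$ and to $x'=y'=[\sqrt n]e_1$, we get
\begin{equation}\label{Gn}
G_n(x)=g_n(y)+\kappa(x,y)+\chi_n,\qquad |\chi_n|\le cn^{-\alpha}\log^2(2n),
\end{equation}
where $\chi_n$ depends only on $n$.

\section{A martingale inequality}

We shall have to control polynomially many martingales knowing only the first moment of their largest square function. The stopping argument below is the one behind Gundy's decomposition \cite{G}.

\begin{proposition}\label{mart}
For $1\le j\le Q$, where $Q\ge3$, let $(d^j_i)_{i\ge1}$ be the differences of a bounded martingale with respect to a common filtration $(\F_i)$. Let $S=\max_j(\sum_i(d_i^j)^2)^{1/2}$. Then for $\lambda>0$
\[
\P\Big(\max_j\Big|\sum_id_i^j\Big|>12\lambda\log Q\Big)\le\frac{2\,\E S}{\lambda}+\frac1Q.
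\]
\end{proposition}

\begin{proof}
Let $\tau$ be the first $i$ with $\max_j\sum_{l\le i}(d_l^j)^2>\lambda^2$, and let $u_i=\E[\max_j|d_i^j|1_{(\tau=i)}\mid\F_{i-1}]$. Then $\E\sum u_i\le\E S$. Since $\E[d_i^j1_{(\tau\ge i)}\mid\F_{i-1}]=0$, we have $|\E[d_i^j1_{(\tau>i)}\mid\F_{i-1}]|\le u_i$. Hence the martingale differences
\[
\hat d_i^j=\big(d_i^j1_{(\tau>i)}-\E[d_i^j1_{(\tau>i)}\mid\F_{i-1}]\big)1_{(u_1+\dots+u_i\le\lambda)}
\]
have square function at most $2\lambda$. Burkholder's inequality \cite{B} gives $\|\sum_i\hat d_i^j\|_p\le2p\lambda$ for $p\ge2$. With $p=2\log Q$ we get $\P(|\sum_i\hat d_i^j|>2ep\lambda)\le Q^{-2}$. Outside an event of probability $2\E S/\lambda$ we have $\tau=\infty$ and $\sum u_i\le\lambda$, and then $|\sum_i(d_i^j-\hat d_i^j)|\le\lambda$ for every $j$.
\end{proof}

\section{The coupling}

\begin{lemma}\label{mid}
Let $m\ge2$ be even and $\zeta=X_{m/2}-X_m/2$. On an enlarged space there is a centered normal vector $Z$ with covariance $\frac m4\mathrm{Id}$, independent of $X_m$, such that
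\[
\P(|\zeta-Z|>c\log^2m)\le cm^{1-r}\log^{10}m.
\]
\end{lemma}

\begin{proof}
We may assume $m$ is large. Put $h=m/2$ and $l=\log m$. For $\sigma\in\Z^2$ and $u\in\Z^2-\sigma/2$,
\[
\pi(\sigma,u):=\P(X_m=\sigma,\zeta=u)=p_h(\sigma/2+u)\,p_h(\sigma/2-u).
\]
Consider the region $|\sigma|\le2l\sqrt h$, $|u|\le l\sqrt h$. It has $O(l^4h^2)$ points, and by \eqref{FN} its complement has $\pi$-measure $O(h^{1-r})$.

We have $q_h(\sigma/2+u)q_h(\sigma/2-u)=q_m(\sigma)q_{h/2}(u)$. The polynomial
\[
h^{-1/2}\big[H((\sigma/2+u)/\sqrt h)+H((\sigma/2-u)/\sqrt h)\big]
\]
is even in $u$ and has degree at most $3$. It is therefore a function of $\sigma$ plus $u\cdot A_\sigma u/h$, where $A_\sigma$ is symmetric and $\|A_\sigma\|\le clh^{-1/2}$ in the region. Using Proposition \ref{llt} and $1+t=e^t+O(t^2)$, we find that in the region
\[
\pi(\sigma,u)=c_\sigma f_\sigma(u)+O(l^6h^{-1-r}).
\]
Here $0\le c_\sigma\le c/h$, and $f_\sigma$ is the centered normal density with covariance $\frac h2(\mathrm{Id}-A_\sigma)^{-1}$. For $|\sigma|>2l\sqrt h$ put $c_\sigma=0$ and $A_\sigma=0$.

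Let $\psi_\sigma(u)$ be the integral of $f_\sigma$ over the unit square centered at $u$. The second derivatives of $f_\sigma$ are $O(h^{-2})$, so $\psi_\sigma=f_\sigma+O(h^{-2})$. The $\psi_\sigma$-mass of $\{|u|>l\sqrt h\}$ is $O(e^{-l^2/c})$. Consequently
\[
\sum_{\sigma,u}|\pi(\sigma,u)-c_\sigma\psi_\sigma(u)|\le cl^{10}h^{1-r}.
\]
Since $\sum_u\psi_\sigma(u)=1$, the same bound holds for $\sum_\sigma|p_m(\sigma)-c_\sigma|$. So we may replace $c_\sigma$ by $p_m(\sigma)$ in the last display.

Take $Z$ independent of $X_m$, and let $\zeta'$ be the point of $\Z^2-X_m/2$ nearest to $(\mathrm{Id}-A_{X_m})^{-1/2}Z$. Then $(X_m,\zeta')$ has law $p_m(\sigma)\psi_\sigma(u)$. A maximal coupling of the conditional laws given $X_m$ makes $\P(\zeta\ne\zeta')\le cl^{10}h^{1-r}$. Finally, $|\zeta'-Z|\le cl^2$ unless $|Z|>l\sqrt h$, an event of probability $e^{-l^2}$.
\end{proof}

We may write $Z=\Psi_m(X_m,\zeta,U)$, where $U$ is uniform on $(0,1)$ and independent of $X$.

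A dyadic interval is a set $I=(I^-,I^+]=(i2^j,(i+1)2^j]$ with $i\ge0$ and $j\in\Z$. Let $\Lambda_I$ be the tent function which vanishes off $I$ and equals $1$ at its midpoint. Take independent uniform variables $U_I$, independent of $X$. If $|I|\ge2$, put
\[
\zeta_I=X_{(I^-+I^+)/2}-\tfrac12(X_{I^-}+X_{I^+}),\qquad Z_I=\Psi_{|I|}(X_{I^+}-X_{I^-},\zeta_I,U_I).
\]
If $|I|\le1$, put $\zeta_I=0$ and let $Z_I$ be a function of $U_I$ which is centered normal with covariance $\frac{|I|}4\mathrm{Id}$. Define
\begin{equation}\label{W}
W_t=\sum_IZ_I\Lambda_I(t).
\end{equation}

Let $N$ be a large power of $2$ and $L=\log N$. List the dyadic subintervals of $(0,N]$ as $I_1,I_2,\dots$ in order of nonincreasing length. Let $\cP_i$ be the partition of $(0,N]$ obtained by bisecting $I_1,\dots,I_i$. Let $\F_0$ be generated by $(X_t)_{t\ge N}$ and the $U_I$ with $I\not\subset(0,N]$, and let $\F_i=\F_{i-1}\vee\sigma(\zeta_{I_i},U_{I_i})$. When $\cP_i$ consists of the intervals of length $m$, we write $\G_m$ for $\F_i$.

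\begin{proposition}\label{coupling}
(a) $W$ is a Brownian motion. Its values at the endpoints of $\cP_i$ are $\F_i$-measurable, and given $\F_i$ its pieces on the intervals of $\cP_i$ are independent Brownian bridges. As long as these intervals have length at least $1$, the same holds for $X$, with random walk bridges.

(b) If $1\le m\le N$ is a power of $2$ and $t\le N$ is a multiple of $m$, then
\[
\P(|X_t-W_t|>L^4)\le cL^{10}m^{1-r}.
\]
\end{proposition}

\begin{proof}
(a) $\F_i$ is generated by the values of $X$ at the integer endpoints of $\cP_i$, by $X$ after time $N$, and by variables independent of $X$. This gives the assertion about $X$. By Lemma \ref{mid}, it follows that $Z_{I_i}$ is independent of $\F_{i-1}$. It is also $\F_i$-measurable. So $Z_{I_{i+1}},Z_{I_{i+2}},\dots$ are independent of each other and of $\F_i$. As $N$ is arbitrary, all the $Z_I$ are independent, and \eqref{W} is the L\'evy--Ciesielski construction in the Haar basis of $L^2(0,\infty)$. On $J\in\cP_i$ the terms of \eqref{W} with $I\subset J$ form a Brownian bridge from $0$ to $0$. The other terms form an $\F_i$-measurable linear function.

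(b) Since $X_n/n\to0$, we have $X_t-W_t=\sum_I(\zeta_I-Z_I)\Lambda_I(t)$. Only intervals longer than $m$ contribute, at most one of each length, and $\Lambda_I(t)\le\min\{1,2N/|I|\}$. By Lemma \ref{mid}, outside an event of probability $cL^{10}m^{1-r}$ they all satisfy $|\zeta_I-Z_I|\le c\log^2|I|$. Then $|X_t-W_t|\le cL^3$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix $k$ and $M$. Let $\epsilon=N^{-D}$, where the constant $D\ge1$ will be chosen at the end. In Sections 5--7 we write $a\ls b$ if $a\le cL^cb$, with $c$ depending only on $k$, $M$, $D$, $\delta$ and the law of $\xi_1$. We write $O^*(b)$ for a quantity whose absolute value is $\ls b$. A quantity is \emph{negligible} if it is $O(N^{-j})$ for every $j$.

Let $\phi$ be the uniform probability density on $\{\epsilon\le|u|\le2\epsilon\}$. For lattice points $x$ put
\[
\gamma^\phi_k(n,x)=\int\gamma_k(n,x+u)\prod_{i=2}^k\phi(u_i)\,du,\qquad \kappa^\phi(x)=\int\kappa(x,x+u)\phi(u)\,du.
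\]
A \emph{chain} is a sequence counted by $B_k(n,x)$ with $t_1\ge1$. Let $F^X=F^X_k(n,x)$ be the number of chains, and let
\[
F^W=F_k^W(n,x)=\sum_{A\subset\{2,\dots,k\}}\Big(\prod_{i\in A}\kappa^\phi(x_i)\Big)\gamma^\phi_{k-|A|}(n,x_{A^c}).
\]
Below, $\max_{n,x}$ is taken over $1\le n\le N$ and $x\in(\Z^2)^{k-1}$ with $|x|\le M\sqrt N$. The theorem rests on the following estimate.

\begin{proposition}\label{key}
With probability at least $1-cL^{-2}$, $\ \max_{n,x}|F^X-F^W|\ls N^{1-\eta}$.
\end{proposition}

We first state three lemmas, which are proved in Section 7. Let
\[
\ell_X=\max_z\#\{0\le t\le N:X_t=z\},\qquad \ell_W=\sup_z\int_0^N\phi(W_t-z)\,dt.
\]
Let $\Omega_0$ be the event that the following hold for every power of two $1\le m\le N$:
\begin{itemize}
\item[(i)] $|W_{J^+}-W_{J^-}|\le L\sqrt m$ for all dyadic $J\subset(0,N]$ of length $m$;
\item[(ii)] no disc of radius $\sqrt m$ contains more than $L^3$ of the points $W_0,W_m,W_{2m},\dots,W_N$;
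\item[(iii)] $\E[\ell_X^k\mid\G_m]\le2L^{3k}$.
\end{itemize}

\begin{lemma}\label{L1}
$\P(\ell_X\vee\ell_W>L^3)$ and $\P(\Omega_0^c)$ are negligible.
\end{lemma}

Now fix a power of two $2\le m\le N$, and put $R=L^2\sqrt m$. Let $\cJ_m$ be the set of dyadic subintervals of $(0,N]$ of length $m$ or $m/2$. An \emph{array} is a sequence $\bJ=(J_1,\dots,J_k)$ in $\cJ_m$ in which each $J_i$ either equals $J_{i-1}$ or lies entirely to its right. We write $\bJ\ni J$ if $J$ is an entry of $\bJ$.

Let $F^X(\bJ)$ and $F^W(\bJ)$ be the parts of $F^X$ and $F^W$ that come from times with $t_i\in J_i$ for all $i$. For $F^W$ this refers to the time integrals given by \eqref{occ}, with the convention that $t_i=t_{i-1}$ for $i\in A$. Let $T^X(\bJ)$ and $T^W(\bJ)$ be their expectations when the path is resampled on the distinct entries of $\bJ$ by independent bridges with the same endpoints. Let $T^\far(\bJ)$ be the part of $T^X(\bJ)$ that comes from chains with $|X_{t_i}-X_{J_i^-}|>R$ for some $i$. All of these are bounded by $N^c$.

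Call $\bJ$ \emph{close} if $|W_{J_i^-}-W_{J_{i-1}^-}-x_i|\le3R$ whenever $J_i\ne J_{i-1}$. Call $J$ \emph{good} if $|X-W|\le L^4$ at both of its endpoints, and \emph{bad} otherwise. Put $V_J=\exp(-|W_{J^+}-W_{J^-}|^2/2|J|)$ and
\[
b_J=1_{(J\text{ bad})}+\min\{1,m^{1-r}/V_J\}+\E\big[\ell_X^k\,1_{(\max_{t\in J}|X_t-X_{J^-}|>R)}\mid\G_{|J|}\big].
\]
The variable $b_J$ does not depend on $n$ or $x$. Since $V_J$ is uniform on $(0,1)$, Proposition \ref{coupling}(b), \eqref{FN} and Lemma \ref{L1} give
\begin{equation}\label{Eb}
\E b_J\ls m^{1-r}.
\end{equation}

\begin{lemma}\label{L2}
On $\Omega_0$ the following hold for all $n$ and $x$.

(a) Each $J\in\cJ_m$ is an entry of $\ls1$ close arrays. If $\bJ$ is not close, $T^W(\bJ)$ is negligible.

(b) $\sum_{\bJ\ni J}\big(T^X(\bJ)+|T^W(\bJ)|\big)\ls m$ for each $J\in\cJ_m$.

(c) $\sum_{\bJ}T^\far(\bJ)\ls m\sum_{J\in\cJ_m}b_J$.
\end{lemma}

\begin{lemma}\label{L3}
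Suppose that $\Omega_0$ occurs, that $m\ge2L^{10}$, and that all entries of $\bJ$ are good. Then
\[
|T^X(\bJ)-T^W(\bJ)|\ls m^{1-\eta}+m\sum_{i=1}^kb_{J_i}+T^\far(\bJ).
\]
If $\bJ$ is not close, then $T^X(\bJ)=T^\far(\bJ)$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{key}]
For $J\in\cJ_m$ let $a_J=\sum_{\bJ\ni J}|T^X(\bJ)-T^W(\bJ)|$. We claim that
\begin{equation}\label{level}
\E\max_{n,x}\sum_{J\in\cJ_m}a_J^r\ls N.
\end{equation}
The contribution of $\Omega_0^c$ is negligible. On $\Omega_0$ we have $a_J\ls m$ by Lemma \ref{L2}(b), which settles the case $m<2L^{10}$. For larger $m$, Lemmas \ref{L2}(a) and \ref{L3} give $a_J\ls m^{1-\eta}+a_J'$, where
\[
a_J'=\sum_{\substack{\bJ\ni J\\ \text{some entry bad}}}\big(T^X(\bJ)+|T^W(\bJ)|\big)+\sum_{\bJ\ni J}T^\far(\bJ)+m\sum_{\substack{\bJ\ni J\\ \text{close}}}\sum_ib_{J_i}.
\]
An array has at most $k$ entries. So parts (b), (c) and (a) of Lemma \ref{L2}, applied to the three terms in turn, show that $\sum_Ja_J'\ls m\sum_Jb_J$. Since $(1-\eta)r=1$ and $a_J\ls m$, we have $a_J^r\ls m+m^{r-1}a_J'$. Thus on $\Omega_0$
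\[
\sum_Ja_J^r\ls N+m^r\sum_Jb_J.
\]
The right side does not depend on $n$ or $x$, and \eqref{level} follows from \eqref{Eb}.

Consider the bounded martingale $Y_i=\E[F^X-F^W\mid\F_i]$, which converges to $F^X-F^W$, and let $d_i=Y_i-Y_{i-1}$. Suppose $I=I_i$ has length $m\ge2$ and halves $I',I''$. By Proposition \ref{coupling}(a), $Y_i$ is the sum of $T^X(\bJ)-T^W(\bJ)$ over the arrays with entries in $\cP_i$, and likewise for $Y_{i-1}$. The arrays that avoid $I$, $I'$ and $I''$ appear in both sums. Hence
\[
|d_i|\le a_I+a_{I'}+a_{I''}.
\]
As $r\le2$, \eqref{level} gives
\begin{equation}\label{sq}
\E\max_{n,x}\Big(\sum_{i:\,|I_i|=m}d_i^2\Big)^{1/2}\ls N^{1/r}.
\end{equation}
Taking $m=N$ we have $|Y_0|\le a_{(0,N]}$, so also $\E\max_{n,x}|Y_0|\ls N^{1/r}$.

Now suppose $|I_i|=m\le1$. Then $F^X$ is $\F_{i-1}$-measurable. The part of $F^W$ with no time in $I_i$ does not involve $Z_{I_i}$ and does not contribute to $d_i$. The remaining part is $O^*(m(1+\ell_W)^k)$. So $|d_i|\ls m\sup_j\E[(1+\ell_W)^k\mid\F_j]$. By Doob's inequality, Lemma \ref{L1} and the bound $\ell_W\le N\epsilon^{-2}$, the left side of \eqref{sq} is $\ls\sqrt{Nm}$ for such $m$.

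Summing over all $m$ gives $\E\max_{n,x}(\sum_id_i^2)^{1/2}\ls N^{1/r}=N^{1-\eta}$. The number of pairs $(n,x)$ lies between $N$ and $N^c$. To finish, apply Proposition \ref{mart} with $\lambda=L^2\,\E S$, and Markov's inequality to $\max_{n,x}|Y_0|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For a family $\Phi=(\Phi_j)_{j\ge1}$ and a function $f$ on $\Z^2$, put
\[
(\mathcal R_f\Phi)_j(x)=\sum_{A\subset\{2,\dots,j\}}\Big(\prod_{i\in A}f(x_i)\Big)\Phi_{j-|A|}(x_{A^c}).
\]
Expanding the products shows that $\mathcal R_f\mathcal R_{f'}=\mathcal R_{f+f'}$; compare the renormalization lemma of \cite{BRr}. We have $\wt B=\mathcal R_{-G_n}B$ and $F^W=\mathcal R_{\kappa^\phi}\gamma^\phi$.

The numbers $L^{-2}$ are summable as $N$ runs through the powers of $2$. So almost surely, for all large $N$, we have $\ell_X\vee\ell_W\le L^3$ and the conclusion of Proposition \ref{key} holds for the orders $2,\dots,k$. Let $N/2<n\le N$ and $|x|\le M\sqrt n$. Since $0\le B_j-F_j^X\le\ell_X^j$, we get $B_j=F_j^W+O^*(N^{1-\eta})$ for $j\le k$; for $j=1$ both equal $n$. Also $\gamma_j^\phi\ls N$ and $|G_n(x_i)|\ls1$.

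Let $g_n^\phi=g_n*\phi$. By \eqref{Gn}, $\kappa^\phi-G_n=-g_n^\phi+O^*(N^{-\eta})$. Therefore
\begin{align*}
\wt B_k(n,x)&=(\mathcal R_{-g_n^\phi}\gamma^\phi)_k(n,x)+O^*(N^{1-\eta})\\
&=n\int\wt\gamma_k\big(1,(x+u)/\sqrt n,n\big)\prod_i\phi(u_i)\,du+O^*(N^{1-\eta}).
\end{align*}
There are at most $cN^k$ pairs $(n,x)$. By \eqref{holder}, the largest error made in replacing the first term by $n\wt\gamma_k(1,x/\sqrt n,n)$ has expectation at most $cN^{k+1}\epsilon^a$. Choose $D\ge(k+2)/a$. By Borel--Cantelli this error is at most $1$ for all large $N$. Dividing by $n$ completes the proof.
\end{proof}

\section{Estimates for a single bridge}

In this section $J\subset(0,N]$ is a dyadic interval of length $m\ge1$. We put $v=(W_{J^+}-W_{J^-})/m$ and assume $|v|\le L/\sqrt m$. Let $K$ be a set of at most $k-1$ indices, possibly empty. For $i\in K$ let $x_i\in\Z^2$ and $y_i\in\R^2$ satisfy $|x_i|\le M\sqrt N$ and $\epsilon\le|y_i-x_i|\le2\epsilon$. By Lemma \ref{green}, $\kappa_i=\kappa(x_i,y_i)$ satisfies
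\begin{equation}\label{kap}
|\kappa_i|\ls(1+|x_i|)^{-2\eta}.
\end{equation}

Let $\tau=J^+-n$. For $z,z'\in\Z^2$ with $z'-z=\sum_{i\in K}x_i$ define
\begin{equation}\label{hX}
h^X(z,z')=\frac{1}{p_m(X_{J^+}-X_{J^-})}\sum p_s(z-X_{J^-})\Big(\prod_{i\in K}p_{s_i}(x_i)\Big)p_{s'}(X_{J^+}-z').
\end{equation}
The sum is over integers $s,s_i\ge1$ and $s'\ge\tau\vee0$ with total $m$. For the walk bridge on $J$, this is the expected number of increasing sequences of times in $J\cap(0,n]$ along which the path starts at $z$ and has the increments $x_i$.

For the Brownian counterpart it is convenient to use the kernel with drift $v$,
\[
Q(s,y)=q_s(y-sv)=e^{v\cdot y-|v|^2s/2}q_s(y),\qquad 0<s\le m.
\]
For a set $A$ of indices and arbitrary $z,z'\in\R^2$ define
\begin{equation}\label{hW}
h_A^W(z,z')=2\pi m\int Q(s,z-W_{J^-})\Big(\prod_{i\in K\setminus A}Q(s_i,y_i)\Big)Q(s',W_{J^+}-z').
\end{equation}
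The integral is over positive times with total $m$ and $s'\ge\tau$, with respect to Lebesgue measure in all the times but one. If $z'-z=\sum_{i\in K\setminus A}y_i$, the exponential factors multiply to $1/V_J$, while $q_m(W_{J^+}-W_{J^-})=V_J/(2\pi m)$. In that case \eqref{hW} is exactly the analogue of \eqref{hX} for the Brownian bridge.

Since $|sv|\le L\sqrt s$, we have $\rho(s,y)\ls\sqrt s+|y-sv|$. Hence
\begin{equation}\label{Q}
Q\ls\rho^{-2},\qquad|\nabla_yQ|\ls\rho^{-3},\qquad|\partial_sQ|\ls\rho^{-4},\qquad \rho=\rho(s,y).
\end{equation}
Call $(z,z')$ \emph{$w$-regular} if $|z-W_{J^-}|\ge w$ and $|z'-W_{J^+}|\ge w$.

\begin{lemma}\label{reg}
If $(z,z')$ is $w$-regular, then $h^W_A(z,z')\ls(1+\log^+(1/w))^2$. If $w\ge1$, the values of $h_A^W$ at two $w$-regular pairs within distance $d$ of each other differ by $O^*(1\wedge(d/w))$.
\end{lemma}

\begin{proof}
One of the times in \eqref{hW} is at least $m/(k+1)$, and its factor is $\ls1/m$. Integrate the other times freely, using $\int_0^mQ(s,y)\,ds\ls1+\log^+(1/|y|)$ and $|y_i|\ge\epsilon$. This gives the first claim. If $|y|,|y'|\ge w\ge1$ and $|y-y'|\le d$, then \eqref{Q} gives $|Q(s,y)-Q(s,y')|\ls(1\wedge(d/w))(1+s)^{-1}$. The second claim follows in the same way.
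\end{proof}

\begin{proposition}\label{bridge}
Suppose $J$ is good, $m\ge L^{10}$ and $1\le w\le\sqrt m$. Let $z,z'$ be as in \eqref{hX}, with $(z,z')$ $w$-regular and $z'\ne X_{J^+}$. Then
\[
\Big|h^X(z,z')-\sum_{A\subset K}\Big(\prod_{i\in A}\kappa_i\Big)h_A^W(z,z')\Big|\ls\big(1+h^X(z,z')\big)\Big(\frac{m^{1-\eta}}{w^2}+\frac{m^{1-r}}{V_J}\Big).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a discrete kernel with drift.} Since $z'\ne X_{J^+}$, the terms of \eqref{hX} with $s'=0$ vanish. For $1\le s\le m$ let $p^\circ_s(x)=p_s(x)$ if $|x|\le\sqrt m/L$, and $p_s^\circ(x)=\hat q_s(x)$ otherwise. Put
\[
P(s,x)=e^{v\cdot x-|v|^2s/2}p_s^\circ(x).
\]
The exponential is at most $e$ when $|x|\le\sqrt m/L$. So Proposition \ref{llt} gives $|P(s,x)-Q(s,x)|\ls\rho^{-2r}+\rho^{-3}\ls\rho^{-2-2\eta}$ for every $x$. In particular $|P|\ls\rho^{-2}$. Moreover
\begin{equation}\label{PQ}
|P(s,x)-Q(t,y)|\ls\rho(t,y)^{-2-2\eta}\qquad\text{if }|s-t|\le1,\ |x-y|\le L^4,\ \rho(t,y)\ge1.
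\end{equation}
This follows from \eqref{Q} and the mean value theorem if $\rho(t,y)\ge4L^4$. Otherwise it holds because both kernels are $O^*(1)$.

Write $\Sigma[p]$ for the sum in \eqref{hX}, and $\Sigma[p^\circ]$, $\Sigma[P]$ for the same sum formed with the other two kernels. We have $|p_s-p_s^\circ|\ls m^{-r}$ everywhere, and both kernels have absolute sum $O(L)$ over $s\le m$. Changing one factor at a time gives $|\Sigma[p]-\Sigma[p^\circ]|\ls m^{-r}$.

Let $\sigma=X_{J^+}-X_{J^-}$ and $\Theta=e^{v\cdot\sigma-|v|^2m/2}$, so that $\Sigma[P]=\Theta\,\Sigma[p^\circ]$. Since $|\sigma-mv|\le2L^4$ and $m\ge L^{10}$, we have $\Theta\le c/V_J$. Also $\Theta q_m(\sigma)=q_m(\sigma-mv)$. By Proposition \ref{llt},
\[
2\pi m\,\Theta\,p_m(\sigma)=1+O^*(m^{-1/2}+m^{1-r}/V_J).
\]
Multiplying by $h^X=\Sigma[p]/p_m(\sigma)$, we obtain
\[
|h^X-2\pi m\,\Sigma[P]|\ls(1+h^X)(m^{-1/2}+m^{1-r}/V_J).
\]
As $m^{-1/2}\le m^{1-\eta}w^{-2}$, it remains to compare $2\pi m\,\Sigma[P]$ with the sum over $A$.

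\emph{Step 2: the inner factors.} For $i\in K$ define signed measures on $[0,m]$ by
\[
\mu_i=\sum_{s=1}^mP(s,x_i)\delta_s,\qquad \nu_i=Q(s,y_i)\,ds+\kappa_i\delta_0.
\]
Let $\mu$ and $\nu$ be the convolutions of the $\mu_i$ and of the $\nu_i$; both are $\delta_0$ if $K$ is empty. Call a measure \emph{tame} if its total variation on $[s,s+1]$ is $\ls(1+s)^{-1}$ for $0\le s\le m$. The $\mu_i$ and $\nu_i$ are tame. So are their convolutions, because
\begin{equation}\label{conv}
\sum_{0\le s\le u}(1+s)^{-1}(1+u-s)^{-b}\ls(1+u)^{-b},\qquad 0\le b\le1,\quad u\le m.
\end{equation}
We claim that
\begin{equation}\label{cdf}
|(\mu-\nu)[0,u]|\ls(1+u)^{-\eta},\qquad0\le u\le m.
\end{equation}
By telescoping and \eqref{conv}, it is enough to prove this for one difference $\mu_i-\nu_i$.

If $|x_i|>\sqrt m/L$, then $|\kappa_i|\ls m^{-\eta}$. By \eqref{PQ} each complete unit interval contributes $O^*(m^{-1-\eta})$, and an incomplete one contributes $O^*(1/m)$. The claim follows in this case.

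If $|x_i|\le\sqrt m/L$, let $\lambda=\sum_{s\ge1}p_s(x_i)\delta_s-q_s(y_i)\,ds-\kappa_i\delta_0$. Then $|\lambda[0,u]|\ls(1+u)^{-\eta}$, by Lemma \ref{green} for $u\ge1$ and because $|y_i|\ge\epsilon$ for $u<1$. On $[0,m]$,
\[
\mu_i-\nu_i=e^{v\cdot x_i-|v|^2s/2}\lambda(ds)+(e^{v\cdot x_i}-1)\kappa_i\delta_0+(e^{v\cdot(x_i-y_i)}-1)Q(s,y_i)\,ds.
\]
For the first term integrate by parts and use $|v|^2u\le L^2$. The second has mass at most $c(|v||x_i|)^{2\eta}|\kappa_i|\ls m^{-\eta}$, by \eqref{kap} and $|v||x_i|\le1$. The third has total variation $\ls\epsilon$. This proves \eqref{cdf}.

\emph{Step 3: the two outer factors.} Put
\begin{align*}
f^X(t)&=\sum_{1\le s'<t,\ s'\ge\tau}P(t-s',z-X_{J^-})P(s',X_{J^+}-z'),\\
f^W(t)&=\int_0^t1_{(s'\ge\tau)}\,Q(t-s',z-W_{J^-})Q(s',W_{J^+}-z')\,ds'.
\end{align*}
Then
\[
\Sigma[P]=\int_{[0,m]}f^X(m-u)\,\mu(du),\qquad \sum_{A\subset K}\Big(\prod_{i\in A}\kappa_i\Big)h_A^W=2\pi m\int_{[0,m]}f^W(m-u)\,\nu(du).
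\]
For integer $t$, compare the term $s'=j$ of $f^X(t)$ with the integral over $[j,j+1)$, recalling that $\tau$ is an integer. By \eqref{PQ} and $w$-regularity, replacing a factor with time argument $s$ costs $O^*(w^{-2\eta}(1+s)^{-1})$. The integral over $[0,1)$ is $O^*(w^{-2}(1+t)^{-1})$. By \eqref{conv}, $|f^X(t)-f^W(t)|\ls w^{-2\eta}(1+t)^{-1}$. Since $\mu$ is tame,
\begin{equation}\label{o1}
m\Big|\int_{[0,m]}(f^X-f^W)(m-u)\,\mu(du)\Big|\ls w^{-2\eta}\le m^{1-\eta}w^{-2}.
\end{equation}

Next, $Q(0+,y)=0$ for $y\ne0$, so $f^W$ may be differentiated under the integral sign with no boundary term. By \eqref{Q}, $|(f^W)'(t)|\ls w^{-2}(1+t)^{-1}$. As $f^W(0)=0$, Fubini's theorem and \eqref{cdf} give
\begin{equation}\label{o2}
m\Big|\int_{[0,m]}f^W(m-u)\,(\mu-\nu)(du)\Big|=m\Big|\int_0^m(f^W)'(t)\,(\mu-\nu)[0,m-t]\,dt\Big|\ls m^{1-\eta}w^{-2}.
\end{equation}
Adding \eqref{o1} and \eqref{o2} finishes the proof.
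\end{proof}

\section{Proofs of Lemmas \ref{L1}--\ref{L3}}

\begin{proof}[Proof of Lemma \ref{L1}]
Suppose an occupation time of a Markov process up to time $N$ has mean at most $cL$ from every starting point. By Kac's moment formula its $j$th moment is at most $j!(cL)^j$. So it exceeds $L^3$ with probability at most $2e^{-L^2/c}$, which is negligible. Since $p_s,q_s\le c/s$, this applies to
\[
\#\{s\le t\le N:X_t=X_s\},\qquad \#\{i\le j\le N/m:|W_{jm}-W_{im}|\le2\sqrt m\},
\]
and to $\epsilon^{-2}\int_0^N1_{(|W_t-z|\le3\epsilon)}\,dt$. Take a union over $s$, $i$, $m$ and the points $z\in\epsilon\Z^2$ with $|z|\le N+1$. The probability that $\sup_{t\le N}|W_t|>N$ is negligible. This handles $\ell_X$, $\ell_W$ and (ii). Condition (i) is a Gaussian tail bound. For (iii), apply Markov's inequality to $\E[\ell_X^k1_{(\ell_X>L^3)}\mid\G_m]$, whose mean is negligible.
\end{proof}

For the other two lemmas we need formulas for $T^X$ and $T^W$. A \emph{run} of $\bJ$ is a maximal set $\{i_0,\dots,i_1\}$ of indices with the same interval $J_i$. To it we attach the functions of Section 6 for that interval, with $K=\{i_0+1,\dots,i_1\}$. Let
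\[
\sigma_i=\sum_{2\le j\le i}x_j,\qquad \sigma_i^A=\sum_{2\le j\le i,\ j\notin A}y_j.
\]
Decomposing according to the position $z$ at time $t_1$, and using the independence of the bridges, we get
\begin{equation}\label{TX}
T^X(\bJ)=\sum_{z\in\Z^2}\Pi^X(z),\qquad \Pi^X(z)=\prod_{\rm runs}h^X(z+\sigma_{i_0},z+\sigma_{i_1}).
\end{equation}
Likewise $T^W(\bJ)$ is the average, with respect to $\prod_i\phi(y_i-x_i)\,dy_i$, of
\begin{equation}\label{TW}
\int_{\R^2}\Pi^W(z)\,dz,\qquad \Pi^W(z)=\sum_A\Big(\prod_{i\in A}\kappa_i\Big)\prod_{\rm runs}h_A^W(z+\sigma_{i_0}^A,z+\sigma_{i_1}^A).
\end{equation}
Here $A$ ranges over the subsets of $\{i\ge2:J_i=J_{i-1}\}$.

By (i), on $\Omega_0$ a Brownian bridge on $J\in\cJ_m$ moves farther than $R/2$ from its starting point with negligible probability. Hence the points $z$ with $|z-W_{J_1^-}|>R/2$ make a negligible contribution to $T^W(\bJ)$.

\begin{proof}[Proof of Lemma \ref{L2}]
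(a) By (ii), a disc of radius $3R$ contains $W_{J^-}$ for $\ls1$ intervals $J\in\cJ_m$. So one entry of a close array determines each neighboring entry up to $\ls1$ choices. If $\bJ$ is not close, then $F^W(\bJ)=0$ unless some bridge moves farther than $R/2$.

(b) Integrate the first bound of Lemma \ref{reg} over $|z-W_{J_1^-}|\le R/2$. This gives $|T^W(\bJ)|\ls m$ for every array, and with (a) it proves the Brownian half of (b).

For the walk, fix the division of $\{1,\dots,k\}$ into runs. For one run, write $h_J(z)$ for its function $h^X$ when its interval is $J$ and its first point is $z$. This is the conditional expectation, given $\G_{|J|}$, of the number of sequences described after \eqref{hX}. At most $\ell_X^k$ such sequences in $(0,N]$ start at a given site, and at most $m\ell_X^k$ lie in a given $J$. By (iii),
\begin{equation}\label{crude}
\sup_z\sum_{J\in\cJ_m}h_J(z)\ls1,\qquad \sum_zh_J(z)\ls m.
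\end{equation}
In \eqref{TX}, use the first bound to sum over the intervals of all runs except the one occupying $J$. Then use the second to sum over $z$.

(c) A chain is counted in $T^\far$ only if, for some run with interval $J$, the first point $z$ of the run is such that one of the points of the run is farther than $R$ from $X_{J^-}$. The sum of $h_J(z)$ over such $z$ is at most $mb_J$, by the third term in the definition of $b_J$. Sum over the other runs as in (b), and then over $J$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L3}]
Suppose a chain has $|X_{t_i}-X_{J_i^-}|\le R$ for all $i$. Then $|W_{J_i^-}-W_{J_{i-1}^-}-x_i|\le2R+2L^4\le3R$, so $\bJ$ is close. This proves the last assertion.

For $z\in\R^2$ let $\bar z$ be the nearest lattice point, and let $\mathcal D=\{z:|\bar z-X_{J_1^-}|\le R\}$. This set has area $\ls m$ and contains the disc $|z-W_{J_1^-}|\le R/2$. By \eqref{TX},
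\[
0\le T^X(\bJ)-\int_{\mathcal D}\Pi^X(\bar z)\,dz\le T^\far(\bJ).
\]
It therefore suffices to show, for each choice of the $y_i$, that
\begin{equation}\label{goal}
\int_{\mathcal D}|\Pi^X(\bar z)-\Pi^W(z)|\,dz\ls m^{1-\eta}+m\sum_ib_{J_i}.
\end{equation}

Consider the points $u-\sigma_i$ and $u-\sigma_i^A$, where $u$ is a value of $X$ or $W$ at an endpoint of an entry of $\bJ$. Their number is bounded in terms of $k$. Let $d(z)$ be the distance from $z$ to this set. By \eqref{crude} and Lemma \ref{reg}, the region $d(z)<2$ contributes $O^*(1)$ to \eqref{goal}.

Let $d(z)\ge2$ and $w=w(z)=\min\{d(z)/2,\sqrt{m/2}\}$. All the pairs at which we now evaluate $h^X$ or $h_A^W$ are $w$-regular, and all the values are $O^*(1)$. Applying Proposition \ref{bridge} to each run and multiplying,
\[
\Pi^X(\bar z)=\sum_A\Big(\prod_{i\in A}\kappa_i\Big)\prod_{\rm runs}h_A^W(\bar z+\sigma_{i_0},\bar z+\sigma_{i_1})+O^*\Big(m^{1-\eta}w^{-2}+\sum_ib_{J_i}\Big).
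\]
To reach $\Pi^W(z)$ we must replace $\bar z+\sigma_i$ by $z+\sigma_i^A$. Let $d_A=1+\max_{i\in A}|x_i|$, with $d_\emptyset=1$. Each argument moves by at most $cd_A$, and $\prod_{i\in A}|\kappa_i|\ls d_A^{-2\eta}$ by \eqref{kap}. By Lemma \ref{reg} and $2\eta\le1$, the error is
\[
\ls d_A^{-2\eta}\,(1\wedge(d_A/w))\le w^{-2\eta}\le m^{1-\eta}w^{-2}.
\]
Since $\int_{\mathcal D\cap\{d\ge2\}}w(z)^{-2}\,dz\ls1$, we obtain \eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{lower}}

In this section the joint law of $X$ and $W$ is arbitrary. For (a), the point is that the Fourier series of $B_2(n,\cdot)/n$ has real part bounded below, while that of the Brownian field sampled on the lattice does not. For (b), a long jump leaves a gap in the range of the walk which a continuous path cannot imitate.

\begin{proof}[Proof of (a)]
Suppose the assertion fails. Then $M_n\sqrt n\,\Delta_2(n,M_n)\to0$ in probability for some sequence $M_n\to\infty$. Put
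\[
\mathcal E_n(\lambda)=\sum_{x\in\Z^2,\ |x|\le M_n\sqrt n}e^{i\lambda\cdot x}\big[\wt\beta_2(n,x/\sqrt n)-\wt\gamma_2(1,x/\sqrt n,n)\big].
\]
By Parseval's identity, $\int_{[-\pi,\pi]^2}|\mathcal E_n|^2\,d\lambda\to0$ in probability. Hence there are a point $\lambda\in(0,\pi)^2$ and a subsequence along which $\mathcal E_n(\lambda)\to0$ in probability. Fix them.

Let $\bar\gamma_n(y)=\wt\gamma_2(n,y)-\E\wt\gamma_2(n,y)$. This function is continuous. When $|y|$ exceeds the diameter of $W[0,n]$, it equals $-\int_0^n(n-s)q_s(y)\,ds$. Define
\[
U_n=\frac1{2n}\Big|\sum_{j=0}^ne^{i\lambda\cdot X_j}\Big|^2,\qquad V_n=\frac1n\,\mathrm{Re}\sum_{x\in\Z^2}e^{i\lambda\cdot x}\bar\gamma_n(x).
\]
With probability tending to $1$, both paths have diameter less than $M_n\sqrt n$ up to time $n$. On that event $\mathrm{Re}\,\mathcal E_n(\lambda)=U_n-V_n-c_n$, where $c_n$ is nonrandom. We have $U_n\ge0$, and $\E U_n$ is bounded because $|\varphi(\lambda)|<1$. We shall show that $V_n$ converges in law to a variable $V$ which is not bounded below. This is a contradiction: tightness makes $c_n$ bounded along the subsequence, and then $U_n\ge0$ makes $V$ bounded below.

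Let $\omega$ range over $\lambda+2\pi\Z^2$, and put $Y_t^\omega=\int_0^te^{i\omega\cdot(W_t-W_s)}ds$. Poisson summation applied to $\bar\gamma_n*q_{2u}$, together with \eqref{occ}, gives $V_n=\lim_{u\downarrow0}\sum_\omega e^{-u|\omega|^2}V_n^\omega$, where
\[
V_n^\omega=\frac1n\,\mathrm{Re}\int_0^n(Y_t^\omega-\E Y_t^\omega)\,dt=\frac{|Y_n^\omega|^2-\E|Y_n^\omega|^2}{2n}.
\]
By It\^o's formula,
\[
\int_0^nY_t^\omega\,dt=\frac2{|\omega|^2}\Big(n-Y_n^\omega+i\int_0^nY_t^\omega\,\omega\cdot dW_t\Big).
\]
Integrating the Gaussian characteristic function gives
\[
\big|\E\,Y_t^\omega\overline{Y_t^{\omega'}}\big|\le2\min\{t,2|\omega-\omega'|^{-2}\}\,(|\omega|^{-2}+|\omega'|^{-2}).
\]
So for $K\ge1$, uniformly in $n\ge1$ and $u>0$,
\[
\E\Big|\sum_{|\omega|>K}e^{-u|\omega|^2}V_n^\omega\Big|^2\le c\Big(\sum_{|\omega|>K}|\omega|^{-3}\Big)^2+c\sum_{|\omega|,|\omega'|>K}\frac1{|\omega|^3|\omega'|(1+|\omega-\omega'|)^2}\le\frac cK.
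\]
By Fatou's lemma, $\E|V_n-\sum_{|\omega|\le K}V_n^\omega|^2\le c/K$.

Next, $|Y_n^\omega|=|\int_0^ne^{i\omega\cdot W_t}dt|$, and this integral differs by a bounded amount from the martingale $2i|\omega|^{-2}\int_0^ne^{i\omega\cdot W_t}\omega\cdot dW_t$. We have $n^{-1}\int_0^ne^{iz\cdot W_t}dt\to0$ in $L^2$ for $z\ne0$, and $\omega+\omega'$ is never $0$. By the martingale central limit theorem, any finitely many of these martingales, divided by $\sqrt n$, converge to independent rotation invariant complex normal variables with mean squares $4/|\omega|^2$. Therefore $V_n$ converges in law to
\[
V=\sum_\omega2|\omega|^{-2}(E_\omega-1),
\]
where the $E_\omega$ are independent exponential variables of mean $1$. The series converges in $L^2$, but $\sum|\omega|^{-2}=\infty$. With positive probability any given finite set of the $E_\omega$ are all below $1/2$ while the rest of the series is at most $0$. So $V$ is not bounded below.
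\end{proof}

\begin{proof}[Proof of (b)]
Suppose $\Delta_2(n,1)=O(n^{-\theta})$ a.s. Since $2<p^*<4$, we have $1-2/p^*<\frac12\min\{p^*-2,1\}$. By decreasing $\theta$ and taking $2+\delta$ close to $p^*$, we may assume that $1-2/p^*<\theta<\alpha$.

We first recall why $\wt\gamma_2(1,\cdot)$ is H\"older continuous of every order $a<1$; see also \cite{LG85}. For $x\ne0$ the Tanaka formula \cite{Y} reads
\[
\wt\gamma_2(1,x)=\int_0^1\Big(\int_0^t\nabla g_1(W_t-W_s-x)\,ds\Big)\cdot dW_t-\int_0^1g_1(W_1-W_s-x)\,ds.
\]
For $j=0,1$ we have $|\nabla^jg_1(z)-\nabla^jg_1(z')|\le c|z-z'|^a(|z|\wedge|z'|)^{-a-j}$. By Kac's formula, each moment of $\int_0^1|W_s-x|^{-a-j}ds$ is bounded in $x$. The Burkholder--Davis--Gundy inequality then gives $\|\wt\gamma_2(1,x)-\wt\gamma_2(1,x')\|_p\le c(p,a)|x-x'|^a$ for all $p$. By Kolmogorov's criterion, the H\"older norm of any order less than $1$ on the unit disc has all moments. Since $2\theta<1$, Borel--Cantelli shows that almost surely
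\[
\sup\big\{|\wt\gamma_2(1,x,n)-\wt\gamma_2(1,x',n)|:\ |x|,|x'|\le1,\ |x-x'|\le n^{-1/2}\big\}=O(n^{-\theta}).
\]
Combine this with our assumption and \eqref{Gn}. Writing $\bar y$ for the lattice point nearest $y$, we have almost surely
\begin{equation}\label{field}
\sup_{1\le|y|\le\sqrt n-1}\big|B_2(n,\bar y)-\gamma_2(n,y)-n\kappa(\bar y,y)\big|=O(n^{1-\theta}).
\end{equation}

Choose $p>p^*$ and $b,b'$ with $(1-\theta)/2<b<b'<1/p$. Put $h=[n^{2b}]$ and $R=n^{b'}$. Let $C_n=\{|\xi_n|>n^{1/p}\}$. Let $A_n$ be the event that $C_n$ occurs, that $|X_n-X_j|>5R$ for all $j<n$, and that $|X_j-X_n|<R/2$ for $n\le j\le n+h$. We claim that $\P(A_n)\ge c\,\P(C_n)$ for large $n$.

By Lemma \ref{green}, uniformly in $n$ and $x$,
\[
\sum_{s=0}^np_s(x)=\frac1\pi\log^+\frac{\sqrt n}{1+|x|}+O(1).
\]
Given $\xi_n=z$, the process $X_n-X_{n-1-j}$, $0\le j<n$, is a copy of the walk started at $z$. Compare the expected number of visits of such a walk to the disc $\{|x|\le5R\}$ in $2n$ steps with the expected number in $n$ steps starting inside the disc. If $|z|>n^{1/p}$, the strong Markov property bounds the probability of hitting the disc within $n$ steps by
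\[
\frac{(1/2-1/p)\log n+c}{(1/2-b')\log n-c},
\]
whose limit is less than $1$. The last condition in $A_n$ is independent of the others and has probability tending to $1$. This proves the claim.

The events $C_n\supset A_n$ are independent, and $\sum\P(C_n)=\infty$ because $\E|\xi_1|^p=\infty$. By the Kochen--Stone lemma \cite{KS}, with positive probability infinitely many $A_n$ occur.

Let $2R\le|y|\le3R$. On $A_n$ we have $B_2(n+h,\bar y)=B_2(n,\bar y)$. By \eqref{field} and Lemma \ref{green}, there is $\varepsilon>0$ such that along these $n$
\[
\gamma_2(n+h,y)-\gamma_2(n,y)\le h|\kappa(\bar y,y)|+O(n^{1-\theta})=O(hn^{-\varepsilon}).
\]
Integrating over $y$ and using \eqref{occ},
\begin{equation}\label{gap}
\int_n^{n+h}\int_0^t1_{(2R\le|W_t-W_s|\le3R)}\,ds\,dt=O(hR^2n^{-\varepsilon}).
\end{equation}

On the other hand, almost surely the following two statements hold for all large $n$. First, $|W_t-W_s|\le(1+|t-s|)^{1/2}\log n$ for all $s,t\le2n$. Second, by Chung's law of the iterated logarithm, $W[0,n]$ has diameter greater than $5R$. By continuity there is then $s_0<n$ with $|W_n-W_{s_0}|=5R/2$. For $s_0\le s\le s_0+R^2/\log^3n$ and $n\le t\le n+h$ we get $2R\le|W_t-W_s|\le3R$. In particular this interval of times $s$ does not contain $n$, so it lies in $[0,n]$. The left side of \eqref{gap} is thus at least $hR^2/\log^3n$, a contradiction.
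\end{proof}

\end{document}
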